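\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbf K}
\newcommand{\MA}{{\rm MA}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Quermassintegral Ellipsoids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 20pt

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract} For each $1\le k\le n-1$, a convex body in $\R^n$ is shown to determine a unique ellipsoid, which describes its position of least $k$-th intrinsic volume. The body is in this position if and only if its $k$-th area measure is isotropic. This settles the converse left open by Giannopoulos and Milman, which was known for $k=1$ and $k=n-1$. The proof shows that intrinsic volumes are log-convex along one-parameter groups of positive definite maps. A stability estimate and isotropic criteria for Milman's $M$-position follow.
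\end{minipage}
\end{center}

\vskip 25pt
\section{\bf Introduction}

Among the volume-preserving linear images, or \emph{positions}, of a convex body in $\R^n$, there is one of least surface area, and it is unique up to rotation. Petty \cite{Petty} found how to recognize it: it is the position in which the surface area measure is isotropic. See also \cite{GP}. The ellipsoid that becomes a ball in this position is called the \emph{Petty ellipsoid} of the body.

Many ellipsoids of convex geometry come with such a criterion. The first was the John ellipsoid \cite{John}. Lutwak, Yang and Zhang \cite{LYZ} joined it to the Petty ellipsoid by the $L_p$ John ellipsoids. Zou and Xiong extended this family to the Orlicz setting \cite{ZX1} and constructed its dual, the Orlicz-Legendre ellipsoids \cite{ZX2}. The scheme of \cite{ZX2} is to minimize a mixed volume over ellipsoids of fixed volume, to read off an isotropic measure from the first variation, and to prove the converse by passing to diagonal maps, where convexity and the AM-GM inequality apply. In this paper we carry that scheme over to the classical quermassintegrals.

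Up to normalization, the quermassintegrals of a convex body $K$ are its intrinsic volumes $V_k(K)$. In 2000, Giannopoulos and Milman \cite{GM} studied the minimum of $V_k(TK)$ over $T\in{\rm SL}(n)$. They proved that if the minimum is attained at $K$, then the area measure $S_k(K,\cdot)$ is isotropic. For $k=n-1$ the converse is Petty's theorem. For $k=1$, the case of mean width, the converse is proved in \cite{GM}. In the remaining cases only necessity was obtained, which leaves the following.

\smallskip
{\bf Question.} \emph{Let $2\le k\le n-2$. If $S_k(K,\cdot)$ is isotropic, does $K$ minimize $V_k$ among its positions? Is the minimal position unique?}
\smallskip

To our knowledge, both parts have remained open. The largest possible \emph{size} of the minimum was recently determined, up to absolute constants, by Paouris and Pathak \cite{PP}. They work in a different position, an extension of Bobkov's Gaussian position \cite{Bobkov}, whose isotropic characterization rests on the Gaussian (B)-theorem.

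The intrinsic volume $V_k(TK)$ is a constant multiple of the mixed volume $V(K[k],E[n-k])$, where $E=T^{-1}B$ and $B$ is the unit ball. So we consider

\smallskip
{\bf Problem ${\rm Q}_k$.} \emph{Given a convex body $K$, find the origin-symmetric ellipsoids $E$ that solve}
\[\min_E V(K[k],E[n-k])\quad\text{subject to}\quad V(E)=V(B).\]

When $k=1$ or $k=n-1$, one of the two bodies occurs only once. The functional is then the integral of a support function against a fixed measure, and convexity is at hand. For the other $k$ this fails. Isotropy does give a lower bound for $V(K[k],E,B[n-k-1])$. But the Alexandrov-Fenchel inequality uses this quantity to bound $V(K[k],E[n-k])$ from above, and a bound from below is needed.

In Section 3, we find such a bound. The mixed volume is the total mass of a mixed Monge-Amp\`ere measure. For a suitable choice of potentials, the mass of the unit ball is a polynomial in the semi-axes of $E$ with positive coefficients, and no mass lies outside when $E=B$. It follows that
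\[t\mapsto\log V_k(e^{tC}K)\]
is strictly convex for every symmetric matrix $C$ that is not a multiple of the identity.

The representation of mixed volumes by Hessians of convex functions is due to Gromov \cite{Gromov}; see also Alesker, Dar and Milman \cite{ADM} and Passare and Rullg{\aa}rd \cite{PR}. The use of Jensen's inequality on a polynomial with non-negative coefficients is familiar from the work of Gurvits \cite{Gurvits}. The new ingredient is the minorant that touches the mixed volume at the ball.

In Section 4, we prove that Problem ${\rm Q}_k$ has exactly one solution, the \emph{$k$-th quermassintegral ellipsoid} ${\rm Q}_kK$. In Section 5, it is shown to depend continuously on $K$.

In Section 6, both parts of the Question are answered affirmatively: \emph{for every convex body $K$ and every $1\le k\le n-1$,}
\[V_k(K)\le V_k(TK)\ \text{ for all } T\in{\rm SL}(n)\quad\Longleftrightarrow\quad S_k(K,\cdot)\text{ is isotropic},\]
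\emph{and then equality holds only for orthogonal $T$.} Neither symmetry nor smoothness is assumed, and the $k$ copies of $K$ may be replaced by $k$ different bodies. We also prove a stability estimate with a constant depending only on $n$.

In Section 7, we show that $K$ minimizes $V(TK+B)$ exactly when $K+B$ is in minimal surface area position, and that isotropy of $S_{\lfloor n/2\rfloor}(K,\cdot)$ forces an $M$-position. A sharp inequality for linear images of regular polytopes concludes the paper.

\vskip 25pt
\section{\bf Preliminaries}

\subsection{Notations}
We work in $\R^n$, $n\ge2$, with inner product $x\cdot y$ and volume $V$. The closed and open unit balls are $B$ and $U$, and $\omega_j$ is the volume of the $j$-dimensional unit ball. A \emph{convex body} is a compact convex set with interior points, and $h_K$ is its support function. Every origin-symmetric ellipsoid equals $e^CB$ for a unique symmetric matrix $C$, and has volume $e^{\tr C}\omega_n$.

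A finite Borel measure $\mu$ on $S^{n-1}$ is \emph{isotropic} if $\int u\otimes u\,d\mu$ is a positive multiple of the identity $I_n$. For $\mu\ne0$ this means that
\begin{equation}\label{iso}
\int_{S^{n-1}}u\cdot Cu\,d\mu(u)=0\quad\text{for all symmetric }C\text{ with }\tr C=0.
\end{equation}

For $J\subseteq\{1,\dots,n\}$ and $a,c\in\R^n$, put $a_J=\prod_{j\in J}a_j$ and $c(J)=\sum_{j\in J}c_j$. If a symmetric matrix $A$ has eigenvalues $a_1,\dots,a_n$, let
\[\bar\sigma_j(A)=\binom nj^{-1}\sum_{|J|=j}a_J .\]

\subsection{Mixed volumes and area measures}
The facts in this subsection can be found in \cite[Chapters 4, 5 and 7]{Schneider}. The mixed volume of compact convex sets is symmetric, multilinear, continuous, monotone and translation invariant, and
\begin{equation}\label{cov}
V(TL_1,\dots,TL_n)=|\det T|\,V(L_1,\dots,L_n).
\end{equation}
The mixed area measure is weakly continuous in its arguments and satisfies
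\begin{equation}\label{rep}
V(L_1,\dots,L_n)=\frac1n\int_{S^{n-1}}h_{L_n}\,dS(L_1,\dots,L_{n-1},\cdot).
\end{equation}

Throughout, $1\le k\le n-1$, $m=n-k$, and $\K=(K_1,\dots,K_k)$ is a tuple of convex bodies. Writing $L[j]$ for $j$ copies of $L$, we set
\[V(\K,L)=V(K_1,\dots,K_k,L[m]),\qquad S(\K,\cdot)=S(K_1,\dots,K_k,B[m-1],\cdot).\]
The measure $S(\K,\cdot)$ has mass $nV(\K,B)>0$, and $\bar S(\K,\cdot)$ is its normalization to a probability measure. We write $T\K=(TK_1,\dots,TK_k)$.

For a single body $K$, let $\nu_j(K)=V(K[j],B[n-j])$. This is the quermassintegral $W_{n-j}(K)$, and $V_j(K)=\binom nj\nu_j(K)/\omega_{n-j}$. If $\K=(K,\dots,K)$, then $V(\K,B)=\nu_k(K)$ and $S(\K,\cdot)=S_k(K,\cdot)$. The Alexandrov-Fenchel inequality gives
\begin{equation}\label{AF}
\nu_j(K)^2\ge\nu_{j-1}(K)\,\nu_{j+1}(K).
\end{equation}

\subsection{Mixed Monge-Amp\`ere measures}
For a convex function $f:\R^n\to\R$ with subdifferential $\partial f$, the formula $\MA(f;\beta)=V(\partial f(\beta))$ defines a Radon measure. It has density $\det\nabla^2f$ if $f\in C^2$. If $f_i\to f$ locally uniformly, then $\MA(f_i)\to\MA(f)$ against continuous functions of compact support \cite{RT}. Define
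\begin{equation}\label{pol}
\MA(f_1,\dots,f_n)=\frac1{n!}\sum_{\emptyset\ne J\subseteq\{1,\dots,n\}}(-1)^{n-|J|}\,\MA\Big(\sum_{j\in J}f_j\Big).
\end{equation}

The three lemmas below are known or elementary; for the first, see \cite{PR,CLM}. They are proved in Appendix A.

\begin{lemma}\label{lem 2.1}
Suppose $f_1,\dots,f_n$ are convex functions on $\R^n$.

\noindent(1) $\MA(f_1,\dots,f_n)$ is a non-negative measure. It is symmetric, linear in each argument under non-negative combinations, continuous in the above sense, and $\MA(f[n])=\MA(f)$. For $C^2$ functions, its density is the mixed discriminant $D(\nabla^2f_1,\dots,\nabla^2f_n)$.

\noindent(2) Its restriction to an open set depends only on the restrictions of the $f_i$ to that set.

\noindent(3) If $L_i$ are compact convex sets and each $f_i-h_{L_i}$ is bounded, then its total mass is $V(L_1,\dots,L_n)$.
\end{lemma}

\begin{lemma}\label{lem 2.2}
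Suppose $C$ is symmetric. Then
\[\frac{d}{dt}\Big|_{t=0}V(\K,e^{tC}B)=\frac mn\int_{S^{n-1}}u\cdot Cu\,dS(\K,u).\]
\end{lemma}

\begin{lemma}\label{lem 2.3}
For each $c>0$, the positive definite matrices $A$ with $\det A=1$ and $\bar\sigma_m(A)\le c$ form a compact set.
\end{lemma}

\vskip 25pt
\section{\bf Mixed volumes with ellipsoids}

For a positive semi-definite matrix $A$, let $q_A(z)=\frac12\,z\cdot Az$.

\begin{definition}
The \emph{local mixed volume} of $\K$ and $A$ is
\[\Lambda(\K,A)=\MA(h_{K_1},\dots,h_{K_k},q_A[m];U).\]
\end{definition}

The next two lemmas show that it touches $V(\K,AB)$ from below at $A=I_n$.

\begin{lemma}\label{lem 3.2}
$\Lambda(\K,I_n)=V(\K,B)$.
\end{lemma}

\begin{proof}
For $\lambda_1,\dots,\lambda_k,t>0$, let $L=\sum\lambda_iK_i$ and $f=h_L+tq_{I_n}$. Then
\[\partial f(z)=\{x\in L:\ x\cdot z=h_L(z)\}+tz,\]
so $\partial f(U)\subseteq L+tU$. Conversely, let $y\in L+tU$, and let $x$ be the point of $L$ nearest to $y$. Then $z=(y-x)/t$ lies in $U$ and $x\cdot z=h_L(z)$, so $y\in\partial f(z)$. Hence
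\[\MA\Big(\sum\lambda_ih_{K_i}+tq_{I_n};U\Big)=V\Big(\sum\lambda_iK_i+tB\Big).\]
Both sides are polynomials. Comparing the coefficients of $\lambda_1\cdots\lambda_kt^m$ gives the lemma.
\end{proof}

\begin{lemma}\label{lem 3.3}
Suppose $A$ is positive semi-definite. Then $V(\K,AB)\ge\Lambda(\K,A)$.
\end{lemma}

\begin{proof}
Consider
\[v_A(z)=\max_{x\in B}\big(z\cdot Ax-q_A(x)\big)=q_A(z)-\min_{x\in B}q_A(z-x).\]
The first expression shows that $v_A$ is convex and that
\[h_{AB}-\tfrac12\|A\|\le v_A\le h_{AB}.\]
The second shows that $v_A=q_A$ on $B$. By Lemma \ref{lem 2.1}, the measure
\[\MA(h_{K_1},\dots,h_{K_k},v_A[m])\]
is non-negative, has total mass $V(\K,AB)$, and gives mass $\Lambda(\K,A)$ to $U$.
\end{proof}

On diagonal matrices the local mixed volume has a simple form.

\begin{lemma}\label{lem 3.4}
Fix an orthonormal basis $e_1,\dots,e_n$. There are numbers $p_J\ge0$, indexed by the sets $J\subseteq\{1,\dots,n\}$ with $|J|=m$, such that $\sum p_J=1$ and
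\begin{equation}\label{poly}
\Lambda(\K,{\rm diag}(a))=V(\K,B)\sum_Jp_J\,a_J,\quad\text{for }a\in[0,\infty)^n.
\end{equation}
Moreover, for $c\in\R^n$ and $C={\rm diag}(c)$,
\begin{equation}\label{mean}
\sum_Jp_J\,c(J)=m\int_{S^{n-1}}u\cdot Cu\,d\bar S(\K,u).
\end{equation}
\end{lemma}

\begin{proof}
Write $q_{{\rm diag}(a)}=\sum a_jq_j$, where $q_j(z)=z_j^2/2$. By Lemma \ref{lem 2.1} (1), the left side of (\ref{poly}) is a homogeneous polynomial of degree $m$ in $a$ with non-negative coefficients.

For any matrix $M$, the function $\det(M+t\,e_j\otimes e_j)$ is affine in $t$. So a mixed discriminant in which $e_j\otimes e_j$ occurs twice is zero. After mollifying the $h_{K_i}$ and passing to the limit, we see that every term in which some $q_j$ occurs twice vanishes. This gives (\ref{poly}), and $\sum p_J=1$ by Lemma \ref{lem 3.2}.

By Lemma \ref{lem 3.3}, the function
\[g(t)=V(\K,e^{tC}B)-V(\K,B)\sum_Jp_J\,e^{tc(J)}\]
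is non-negative, and $g(0)=0$. It is differentiable at $0$ by Lemma \ref{lem 2.2}. Thus $g'(0)=0$, which is (\ref{mean}).
\end{proof}

Call $\K$ \emph{$r$-round} if each $K_i$ has a homothetic copy that contains $rB$ and is contained in $B$. Every $\K$ is $r$-round for some $r\in(0,1]$.

\begin{lemma}\label{lem 3.5}
Suppose $\K$ is $r$-round. Then, in every orthonormal basis and for every $J$,
\[p_J\ge\binom nm^{-1}\Big(\frac r4\Big)^n.\]
\end{lemma}

\begin{proof}
Translations and dilations of the $K_i$ do not change the $p_J$. So we may assume that $rB\subseteq K_i\subseteq B$. Let $P$ be the orthogonal projection onto the span of $\{e_j:j\in J\}$. By (\ref{poly}),
\[\Lambda(\K,P)=p_JV(\K,B)\le p_J\,\omega_n.\]

Put
\[\ell(z)=\frac r2\,|z-Pz|+\frac r4\quad\text{and}\quad g_i=\max\{h_{K_i},\ell\}.\]
Since $r|z|\le h_{K_i}(z)\le|z|$, we have $g_i=h_{K_i}$ where $|z|>1/2$, and $g_i=\ell$ where $|z|<r/4$. With $v_P$ as in Lemma \ref{lem 3.3}, the measures
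\[\MA(h_{K_1},\dots,h_{K_k},v_P[m])\quad\text{and}\quad\MA(g_1,\dots,g_k,v_P[m])\]
have the same finite total mass and agree outside $U$. Hence they give the same mass to $U$, and
\[\Lambda(\K,P)\ge\MA\big(\ell[k],q_P[m];\tfrac r4U\big).\]

For $s,t>0$, the set $\partial(s\ell+tq_P)(\frac r4U)$ is the product of a $k$-dimensional ball of radius $sr/2$ and an $m$-dimensional ball of radius $tr/4$. Taking the coefficient of $s^kt^m$ in its volume, we get
\[\binom nm\MA\big(\ell[k],q_P[m];\tfrac r4U\big)=\omega_k\omega_m\Big(\frac r2\Big)^k\Big(\frac r4\Big)^m\ge\omega_n\Big(\frac r4\Big)^n.\]
Here $\omega_k\omega_m\ge\omega_n$, because $B$ lies in the product of the two unit balls. The lemma follows.
\end{proof}

We can now prove the basic inequality of the paper.

\begin{theorem}\label{thm 3.6}
Suppose $C$ is symmetric. Then
\[V(\K,e^CB)\ge V(\K,B)\exp\Big(m\int_{S^{n-1}}u\cdot Cu\,d\bar S(\K,u)\Big),\]
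with equality if and only if $C$ is a multiple of $I_n$.
\end{theorem}

\begin{proof}
Choose an orthonormal basis in which $C={\rm diag}(c)$. From Lemma \ref{lem 3.3}, (\ref{poly}) and Jensen's inequality,
\begin{equation}\label{main}
\frac{V(\K,e^CB)}{V(\K,B)}\ge\sum_Jp_J\,e^{c(J)}\ge\exp\Big(\sum_Jp_J\,c(J)\Big).
\end{equation}
Now (\ref{mean}) gives the inequality.

All $p_J$ are positive by Lemma \ref{lem 3.5}, so equality forces $c(J)$ to be independent of $J$. As $1\le m\le n-1$, exchanging one element of $J$ shows that all $c_j$ are equal. Conversely, for $C=\gamma I_n$ both sides equal $e^{m\gamma}V(\K,B)$.
\end{proof}

\begin{theorem}\label{thm 3.7}
Suppose $C$ is symmetric and not a multiple of $I_n$. Then $\log V(\K,e^{tC}B)$ and $\log V(e^{tC}\K,B)$ are strictly convex in $t\in\R$. In particular, so is $\log V_k(e^{tC}K)$ for every convex body $K$.
\end{theorem}

\begin{proof}
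Let $\phi(t)=\log V(\K,e^{tC}B)$. By (\ref{cov}),
\[\phi(t+s)=t\tr C+\log V(e^{-tC}\K,e^{sC}B).\]
Theorem \ref{thm 3.6}, applied to $e^{-tC}\K$, gives a number $\beta_t$ such that $\phi(t+s)>\phi(t)+\beta_ts$ for all $s\ne0$. Thus $\phi$ has a strictly supporting line at every point, and is strictly convex. The second function equals $t\tr C+\phi(-t)$.
\end{proof}

\vskip 25pt
\section{\bf Quermassintegral ellipsoids}

We treat Problem ${\rm Q}_k$ in the following more general form.

\smallskip
\noindent{\bf Problem Q.} \emph{Minimize $V(\K,E)$ over origin-symmetric ellipsoids $E$ with $V(E)=\omega_n$.}
\smallskip

By (\ref{cov}), this is the same as minimizing $V(T\K,B)$ over $T\in{\rm SL}(n)$, with $E=T^{-1}B$. Lemmas \ref{lem 3.3}, \ref{lem 3.4} and \ref{lem 3.5}, in an eigenbasis of $A$, give at once

\begin{lemma}\label{lem 4.1}
Suppose $\K$ is $r$-round and $A$ is positive definite. Then
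\[V(\K,AB)\ge(r/4)^n\,\bar\sigma_m(A)\,V(\K,B).\]
\end{lemma}

\begin{theorem}\label{thm 4.2}
Problem {\rm Q} has exactly one solution.
\end{theorem}

\begin{proof}
Write $E=AB$, where $A$ is positive definite and $\det A=1$. If $V(\K,AB)\le V(\K,B)$, then $\bar\sigma_m(A)\le(4/r)^n$ by Lemma \ref{lem 4.1}. So by Lemma \ref{lem 2.3} we are minimizing a continuous function over a compact set, and a solution exists.

Suppose there are two solutions. Write them as $TB$ and $Te^CB$, where $T\in{\rm SL}(n)$ and $C\ne0$ is symmetric with $\tr C=0$. By Theorem \ref{thm 3.7}, the function
\[V(\K,Te^{tC}B)=V(T^{-1}\K,e^{tC}B)\]
is smaller at $t=1/2$ than its common value at $t=0$ and $t=1$. This is a contradiction.
\end{proof}

\begin{definition}
The solution to Problem Q is called the \emph{quermassintegral ellipsoid} of $\K$, and is denoted by ${\rm Q}\K$. For $\K=(K,\dots,K)$, it is denoted by ${\rm Q}_kK$.
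\end{definition}

Thus ${\rm Q}_{n-1}K$ is the volume-normalized Petty ellipsoid, and ${\rm Q}_1K$ describes the minimal mean width position. Uniqueness and (\ref{cov}) show that
\[{\rm Q}(T\K)=T({\rm Q}\K),\quad\text{for }|\det T|=1.\]

\vskip 25pt
\section{\bf The continuity of quermassintegral ellipsoids}

Convergence in this section refers to the Hausdorff metric in each entry.

\begin{theorem}
If tuples of convex bodies $\K^{(i)}$ converge to a tuple of convex bodies $\K$, then ${\rm Q}\K^{(i)}\to{\rm Q}\K$.
\end{theorem}

\begin{proof}
The $\K^{(i)}$ are $r$-round for a common $r>0$. Write ${\rm Q}\K^{(i)}=A_iB$ with $A_i$ positive definite. As in the proof of Theorem \ref{thm 4.2}, $\bar\sigma_m(A_i)\le(4/r)^n$, so the $A_i$ lie in a compact set.

Let $A$ be the limit of a subsequence. For each origin-symmetric ellipsoid $E$ of volume $\omega_n$, passing to the limit in $V(\K^{(i)},A_iB)\le V(\K^{(i)},E)$ gives $V(\K,AB)\le V(\K,E)$. Hence $AB={\rm Q}\K$. So the sequence has only one limit point, and converges.
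\end{proof}

\vskip 25pt
\section{\bf A characterization of quermassintegral ellipsoids}

\begin{theorem}\label{thm 6.1}
The following assertions are equivalent:

\noindent(1) ${\rm Q}\K=B$.

\noindent(2) $V(T\K,B)\ge V(\K,B)$ for all $T\in{\rm SL}(n)$.

\noindent(3) $S(\K,\cdot)$ is isotropic.

\noindent If they hold, then equality in (2) occurs if and only if $T$ is orthogonal.
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) follows from (\ref{cov}) and Theorem \ref{thm 4.2}.

Assume (1), and let $C$ be symmetric with $\tr C=0$. Then $V(\K,e^{tC}B)$ is minimal at $t=0$. Lemma \ref{lem 2.2} and (\ref{iso}) give (3). This step is the variational argument of \cite{GM}.

Assume (3), and let $T\in{\rm SL}(n)$. Write $T^{-1}B=e^CB$ with $C$ symmetric, so that $\tr C=0$. By Theorem \ref{thm 3.6} and (\ref{iso}),
\[V(T\K,B)=V(\K,e^CB)\ge V(\K,B).\]
Equality holds exactly when $C=0$, that is, when $T$ is orthogonal.
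\end{proof}

Taking $\K=(K,\dots,K)$ answers the Question.

\begin{corollary}\label{cor 6.2}
Suppose $K$ is a convex body and $1\le k\le n-1$. Then $V_k(K)\le V_k(TK)$ for all $T\in{\rm SL}(n)$ if and only if $S_k(K,\cdot)$ is isotropic. Every convex body has such a position, and it is unique up to orthogonal transformations.
\end{corollary}

To make this quantitative, we show that a body in this position cannot be very thin.

\begin{lemma}\label{lem 6.3}
Suppose $S_k(K,\cdot)$ is isotropic. Then the diameter $d$ and the minimal width $w$ of $K$ satisfy $d\le n^2w$. Moreover, $(K,\dots,K)$ is $r$-round with $r=1/(2n^3)$.
\end{lemma}

\begin{proof}
Write $\nu_j=\nu_j(K)$. The body $K$ contains a translate of $\frac d2[-v,v]$ for some unit vector $v$. By monotonicity, (\ref{rep}) and isotropy,
\begin{equation}\label{diam}
\nu_{k+1}\ge\frac d{2n}\int|u\cdot v|\,dS_k(K,u)\ge\frac d{2n}\int(u\cdot v)^2\,dS_k(K,u)=\frac{d\,\nu_k}{2n}.
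\end{equation}

Next, choose an orthonormal basis such that $K$ has width $w$ in direction $e_n$, and let $P=I_n-e_n\otimes e_n$. By (\ref{mean}) and isotropy, $\sum_{J\ni n}p_J=m/n$. So Lemma \ref{lem 3.3} and (\ref{poly}) give
\[V(K[k],PB[m])\ge\frac kn\,\nu_k.\]
A translate of $K$ lies in $PK+w[0,e_n]$. When the mixed volume is expanded, only the terms with exactly one segment survive. Therefore
\begin{align*}
V(K[k],PB[m])&\le kw\,V(PK[k-1],[0,e_n],PB[m])\\
&=kw\,V(K[k-1],[0,e_n],B[m])\le\frac{kw}2\,\nu_{k-1}.
\end{align*}
The equality holds because a mixed volume with $[0,e_n]$ depends only on the projections of the other sets onto $e_n^\perp$. The last step holds because a translate of $[0,e_n]$ lies in $\frac12B$. Thus $w\ge2\nu_k/(n\nu_{k-1})$. With (\ref{diam}) and (\ref{AF}), this yields
\[d\le2n\,\frac{\nu_{k+1}}{\nu_k}\le2n\,\frac{\nu_k}{\nu_{k-1}}\le n^2w.\]

Finally, place the centroid of $K$ at the origin. It is classical that then $-K\subseteq nK$. Hence $\frac w{n+1}B\subseteq K\subseteq dB$, and $n^2(n+1)\le2n^3$ completes the proof.
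\end{proof}

\begin{theorem}\label{thm 6.4}
Suppose $S_k(K,\cdot)$ is isotropic and $T\in{\rm SL}(n)$. Then
\[\frac{V_k(TK)}{V_k(K)}-1\ge(2n)^{-3n}\Big(\bar\sigma_k\big(\sqrt{T^tT}\,\big)-1\Big).\]
\end{theorem}

\begin{proof}
Let $\theta=(2n)^{-3n}$ and $e^C=(T^tT)^{-1/2}$, so that $T^{-1}B=e^CB$ and $\tr C=0$. Choose an orthonormal basis in which $C={\rm diag}(c)$. By Lemmas \ref{lem 3.5} and \ref{lem 6.3},
\[p_J=\theta\binom nm^{-1}+p_J',\quad\text{with}\quad p'_J\ge0\quad\text{and}\quad\sum_Jp'_J=1-\theta.\]
We have $\sum p_Jc(J)=0$ by (\ref{mean}), and $\sum c(J)=0$ because $\tr C=0$. Hence $\sum p'_Jc(J)=0$. From (\ref{main}) and $e^x\ge1+x$,
\[\frac{V_k(TK)}{V_k(K)}\ge\theta\,\bar\sigma_m(e^C)+\sum_Jp'_J\,e^{c(J)}\ge\theta\,\bar\sigma_m(e^C)+1-\theta.\]
Since $\det e^C=1$, we have $\bar\sigma_m(e^C)=\bar\sigma_k(e^{-C})$, and the proof is complete.
\end{proof}

For the cube $[-1,1]^n$ and diagonal $T$, the left side equals $\bar\sigma_k(\sqrt{T^tT})-1$. So the dependence on $T$ is best possible up to the constant factor.

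\vskip 25pt
\section{\bf Volume inequalities}

The characterization extends to non-negative combinations of quermassintegrals.

\begin{theorem}\label{thm 7.1}
Suppose $\gamma_1,\dots,\gamma_{n-1}\ge0$ are not all zero, and let $\Psi=\sum\gamma_k\nu_k$. A convex body $K$ minimizes $\Psi$ among its positions if and only if
\[\mu=\sum_{k=1}^{n-1}\gamma_k(n-k)\,S_k(K,\cdot)\]
is isotropic. The minimal position exists and is unique up to orthogonal transformations.
\end{theorem}

\begin{proof}
Existence follows from Lemmas \ref{lem 4.1} and \ref{lem 2.3}, and necessity from Lemma \ref{lem 2.2}. Let $T\in{\rm SL}(n)$ be non-orthogonal, and write $T^{-1}B=e^CB$. Theorem \ref{thm 3.6} and $e^x\ge1+x$ give
\[\Psi(TK)>\Psi(K)+\frac1n\int_{S^{n-1}}u\cdot Cu\,d\mu(u).\]
If $\mu$ is isotropic, the integral vanishes. This proves sufficiency and uniqueness.
\end{proof}

\begin{corollary}\label{cor 7.2}
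A convex body $K$ satisfies $V(K+B)\le V(TK+B)$ for all $T\in{\rm SL}(n)$ if and only if $K+B$ is in minimal surface area position.
\end{corollary}

\begin{proof}
Take $\gamma_k=\binom nk$. By Steiner's formulas for volume and for area measures,
\[V(K+B)=V(K)+\omega_n+\Psi(K)\quad\text{and}\quad S_{n-1}(K+B,\cdot)=S_0+\frac\mu n,\]
where $S_0$ is spherical Lebesgue measure. Since $S_0$ is isotropic, the claim follows from Theorem \ref{thm 7.1} and the case $k=n-1$ of Corollary \ref{cor 6.2}.
\end{proof}

The ``only if'' part goes back to \cite{GM}. Its interest comes from Milman's theorem \cite{Milman,MP}: there is an absolute constant $C_0$ such that every convex body $K$ of volume $\omega_n$ has a position with $V(TK+B)\le C_0^n\omega_n$. A position with a bound of this form is called an \emph{$M$-position}. By Corollary \ref{cor 7.2}, isotropy of $S_{n-1}(K+B,\cdot)$ forces one. So does isotropy of a single area measure of middle order.

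\begin{theorem}
Suppose $V(K)=\omega_n$ and $S_k(K,\cdot)$ is isotropic. Then
\[\Big(\frac{V(K+B)}{\omega_n}\Big)^{1/n}\le2\,C_0^{\,n/\min\{k,n-k\}}.\]
\end{theorem}

\begin{proof}
Let $b_j=\log(\nu_j(K)/\omega_n)$. By (\ref{AF}) this sequence is concave, and $b_0=b_n=0$. Hence
\[b_j\le\frac n{\min\{k,n-k\}}\,b_k\quad\text{for all }j.\]
With $T$ from Milman's theorem, Corollary \ref{cor 6.2} gives
\[\nu_k(K)\le\nu_k(TK)\le V(TK+B)\le C_0^n\omega_n.\]
Thus $b_k\le n\log C_0$. It remains to use $V(K+B)=\omega_n\sum_j\binom nje^{b_j}$.
\end{proof}

For $k=1$ and $k=n-1$, no bound independent of $n$ holds \cite{MPS}.

In the same way, Corollary \ref{cor 6.2} transfers any upper bound for the minimum of $V_k$ to all bodies with isotropic $S_k$. For example, the bound of \cite[Theorem 1.3]{PP} shows that such bodies satisfy
\[\Big(\frac{V_k(K)}{V_k(B)}\Big)^{1/k}\le C_1\sqrt{\log(en/k)}\,\Big(\frac{V(K)}{\omega_n}\Big)^{1/n},\]
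where $C_1$ is an absolute constant.

Finally, we consider bodies with symmetries.

\begin{theorem}
Suppose the convex body $K$ is invariant under a group $G\subseteq{\rm O}(n)$.

\noindent(1) If $G$ acts irreducibly on $\R^n$, then ${\rm Q}_kK=B$ for all $1\le k\le n-1$.

\noindent(2) If $G$ acts irreducibly on $\wedge^k\R^n$, then for all $T\in{\rm GL}(n)$,
\[V_k(TK)\ge\bar\sigma_k\big(\sqrt{T^tT}\,\big)\,V_k(K).\]
\end{theorem}

\begin{proof}
(1) The symmetric matrix $\int u\otimes u\,dS_k(K,u)$ commutes with $G$, so it is a multiple of $I_n$. Apply Theorem \ref{thm 6.1}.

(2) Let $A=(T^tT)^{-1/2}$. Expanding $\det(sH+tA)$ gives, for symmetric $H$,
\[\binom nkD(H[k],A[m])=\det A\cdot\tr\big(\wedge^kA^{-1}\,\wedge^kH\big).\]
Let $f$ be the convolution of $h_K$ with a radial mollifier, and let $\eta$ be a continuous radial function of compact support. The symmetric operator $\int\eta\,\wedge^k(\nabla^2f)\,dz$ commutes with the action of $G$, so it is scalar. Therefore
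\[\int\eta\,d\MA(f[k],q_A[m])=\det A\cdot\bar\sigma_k(A^{-1})\int\eta\,d\MA(f[k],q_{I_n}[m]).\]
Let $f\to h_K$, and then let $\eta$ increase to the indicator function of $U$. By Lemmas \ref{lem 3.2} and \ref{lem 3.3},
\[V(K[k],AB[m])\ge\det A\cdot\bar\sigma_k(A^{-1})\,\nu_k(K).\]
By (\ref{cov}), the left side equals $\det A\cdot\nu_k(TK)$.
\end{proof}

By a theorem of Steinberg \cite[Section 5.1]{Geck}, an irreducible finite reflection group acts irreducibly on every exterior power. So (2) holds for every regular polytope and every $k$. It is an equality for the cube $[-1,1]^n$ and diagonal $T$.

When $k=1$ or $k=n-1$, isotropy and (\ref{mean}) force $p_J=1/n$ for all $J$, and Theorem \ref{thm 6.4} holds with constant $1$. For the other $k$ we do not know the best constant.

\smallskip
\noindent{\bf Problem.} \emph{Can the factor $(2n)^{-3n}$ in Theorem \ref{thm 6.4} be replaced by a fixed negative power of $n$?}

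\vskip 25pt
\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{lem 2.1}]
(1) For $C^2$ functions, (\ref{pol}) is the polarization formula for the mixed discriminant of the Hessians. The mixed discriminant is symmetric and multilinear, and it is non-negative on positive semi-definite matrices. Each term of (\ref{pol}) is continuous under locally uniform convergence. So the general case follows by mollification.

(2) The set $\partial f(z)$ depends only on the values of $f$ near $z$.

(3) Suppose $f$ is convex and $f-h_L$ is bounded. If $y\in\partial f(z_0)$, then $y\cdot z-h_L(z)$ is bounded above in $z$, so $y\in L$. If $y$ is an interior point of $L$, then $f(z)-y\cdot z\to\infty$ as $|z|\to\infty$. This function then has a minimum, so $y\in\partial f(\R^n)$. Hence $\MA(f;\R^n)=V(L)$. Applying this to each term of (\ref{pol}) gives the polarization formula for $V(L_1,\dots,L_n)$.
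\end{proof}

\begin{proof}[Proof of Lemma \ref{lem 2.2}]
Let $E_t=e^{tC}B$. Replacing the copies of $B$ by $E_t$ one at a time and using (\ref{rep}), we find that $V(\K,E_t)-V(\K,B)$ equals
\[\frac1n\sum_{i=0}^{m-1}\int_{S^{n-1}}(h_{E_t}-1)\,dS(K_1,\dots,K_k,E_t[i],B[m-1-i],\cdot).\]
As $t\to0$, the quotient $(h_{E_t}(u)-1)/t=(|e^{tC}u|-1)/t$ tends uniformly to $u\cdot Cu$. Each of the $m$ measures tends weakly to $S(\K,\cdot)$. The formula follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem 2.3}]
Let $a_1\ge\dots\ge a_n>0$ be the eigenvalues of $A$. Then
\[a_2\cdots a_m\ge(a_2\cdots a_n)^{\frac{m-1}{n-1}}=a_1^{-\frac{m-1}{n-1}}.\]
So $\binom nm\bar\sigma_m(A)\ge a_1\cdots a_m\ge\|A\|^{k/(n-1)}$, and the set is bounded. It is closed, since a positive semi-definite matrix of determinant $1$ is positive definite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} S. Alesker, S. Dar, V. Milman, \emph{A remarkable measure preserving diffeomorphism between two convex bodies in $\R^n$}, Geom. Dedicata 74 (1999), 201--212.

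\bibitem{Bobkov} S. G. Bobkov, \emph{On Milman's ellipsoids and $M$-position of convex bodies}, Contemp. Math. 545 (2011), 23--33.

\bibitem{CLM} A. Colesanti, M. Ludwig, F. Mussnig, \emph{The Hadwiger theorem on convex functions, III: Steiner formulas and mixed Monge-Amp\`ere measures}, Calc. Var. Partial Differential Equations 61 (2022), Paper 181.

\bibitem{Geck} M. Geck, G. Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori-Hecke Algebras}, Oxford Univ. Press, 2000.

\bibitem{GM} A. Giannopoulos, V. Milman, \emph{Extremal problems and isotropic positions of convex bodies}, Israel J. Math. 117 (2000), 29--60.

\bibitem{GP} A. Giannopoulos, M. Papadimitrakis, \emph{Isotropic surface area measures}, Mathematika 46 (1999), 1--13.

\bibitem{Gromov} M. Gromov, \emph{Convex sets and K\"ahler manifolds}, in: Advances in Differential Geometry and Topology, World Scientific, 1990, 1--38.

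\bibitem{Gurvits} L. Gurvits, \emph{Van der Waerden/Schrijver-Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. 15 (2008), R66.

\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Courant Anniversary Volume, Interscience, 1948, 187--204.

\bibitem{LYZ} E. Lutwak, D. Yang, G. Zhang, \emph{$L_p$ John ellipsoids}, Proc. London Math. Soc. 90 (2005), 497--520.

\bibitem{MPS} E. Markessinis, G. Paouris, C. Saroglou, \emph{Comparing the $M$-position with some classical positions of convex bodies}, Math. Proc. Cambridge Philos. Soc. 152 (2012), 131--152.

\bibitem{Milman} V. Milman, \emph{In\'egalit\'e de Brunn-Minkowski inverse et applications \`a la th\'eorie locale des espaces norm\'es}, C. R. Acad. Sci. Paris 302 (1986), 25--28.

\bibitem{MP} V. Milman, A. Pajor, \emph{Entropy and asymptotic geometry of non-symmetric convex bodies}, Adv. Math. 152 (2000), 314--335.

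\bibitem{PP} G. Paouris, R. Pathak, \emph{Optimal mean width and metric entropy estimates for convex bodies}, arXiv:2607.29522.

\bibitem{PR} M. Passare, H. Rullg{\aa}rd, \emph{Amoebas, Monge-Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004), 481--507.

\bibitem{Petty} C. M. Petty, \emph{Surface area of a convex body under affine transformations}, Proc. Amer. Math. Soc. 12 (1961), 824--828.

\bibitem{RT} J. Rauch, B. A. Taylor, \emph{The Dirichlet problem for the multidimensional Monge-Amp\`ere equation}, Rocky Mountain J. Math. 7 (1977), 345--364.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{ZX1} D. Zou, G. Xiong, \emph{Orlicz-John ellipsoids}, Adv. Math. 265 (2014), 132--168.

\bibitem{ZX2} D. Zou, G. Xiong, \emph{Orlicz-Legendre ellipsoids}, J. Geom. Anal. 26 (2016), 2474--2502.

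\end{thebibliography}

\end{document}
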